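\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheoremstyle{numplain}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }
  {\thmnumber{#2 }\thmname{#1}}
\newtheoremstyle{numdef}{\topsep}{\topsep}{\upshape}{}{\bfseries}{.}{ }
  {\thmnumber{#2 }\thmname{#1}}
\theoremstyle{numplain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{numdef}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newenvironment{announce}[1]
  {\par\medskip\noindent\textbf{\ref{#1} Theorem.}\ \itshape}{\par\medskip}

\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\setm}{\setminus}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\cf}{\mathrm{cf}}
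\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\Lz}{\mathcal{L}^\lambda}
\newcommand{\mcal}{\mathcal}
\newcommand{\mbb}{\mathbb}
\numberwithin{equation}{section}

\begin{document}

\title{Directed closure, Luzin families and Namba forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the directed sets $D$ for which closure of a forcing
  along $D$ guarantees the preservation of $\MM$: they are those Tukey
  above $[\omega_1]^{<\omega}$. Along all other directed sets, up to
  any given size, a single forcing can be closed and still destroy
  $\MM$. We also show that under $\MM$ a tree of any height and width
  is regressive at all limit levels once it is regressive at those of
  countable cofinality.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a directed set. Call a poset $\mcal{P}$ {\em closed along
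$D$} if the range of every order-reversing map from $D$ into $\mcal{P}$
has a lower bound. Thus $\mcal{P}$ is $\lambda$-closed if it is closed
along all ordinals below $\lambda$, and $\lambda$-directed-closed if it
is closed along all directed sets of size less than $\lambda$. The set
$D$ has {\em calibre $(\omega_1,\omega)$} if every $\omega_1$-sequence
in $D$ has an infinite bounded subsequence. Examples are the ordinals,
the $\sigma$-directed sets, $\omega\times\omega_1$ and $\omega^\omega$.
The directed sets without this calibre are precisely those Tukey above
$[\omega_1]^{<\omega}$. Our first two results are these.

\begin{announce}{sensitive}
  For every regular $\lambda\geq\omega_2$ there is a poset $\Lz$ that
  forces the failure of $\MM$ and is closed along every directed set of
  size less than $\lambda$ and calibre $(\omega_1,\omega)$. If
  $\lambda^{<\lambda}=\lambda$, it preserves all cofinalities.
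\end{announce}

\begin{announce}{dichotomy}
  Assume $\MM$ and let $\mcal{D}$ be a set of directed sets. The
  following are equivalent:
  \begin{enumerate}
  \item Every poset closed along all members of $\mcal{D}$ preserves
    $\MM$.
  \item Some member of $\mcal{D}$ does not have calibre
    $(\omega_1,\omega)$.
  \item Every poset closed along all members of $\mcal{D}$ is
    $\omega_2$-directed-closed.
  \end{enumerate}
\end{announce}

Martin's Maximum is preserved by $\omega_2$-directed-closed forcing
(Larson \cite{larson}; see \cite{cox} for a general framework). K\"onig
and Yoshinobu \cite{KY} showed that it can be destroyed by
$\lambda$-closed forcing for arbitrarily large $\lambda$. Theorem
\ref{sensitive} extends their result from chains to all directed sets
for which it could possibly hold, and Theorem \ref{dichotomy} says that
no closure requirement of this kind improves on the preservation
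theorem. The situation is different for $\PFA$, which survives all
$\omega_2$-closed forcings \cite{KYfrag}, and for supercompact
cardinals; see Propositions \ref{pfa} and \ref{laver}.

The argument of \cite{KY} has two halves. A $\lambda$-closed forcing
adds a regressive $\lambda$-Kurepa-tree, and under $\MM$ there is no
$\omega_1$-regressive tree of regular uncountable height $\lambda$ that
has $\lambda$ nodes and more than $\lambda$ cofinal branches
\cite[Theorems 5 and 13]{KY}. For Theorem \ref{sensitive} we replace
regressive trees by Luzin families that do not reflect. But our method
also strengthens the second half, to a reflection theorem with no
assumption on the width of the tree or on the number of branches.

\begin{announce}{branches}
  Assume $\MM$. Let $T$ be a tree whose height $\eta$ has uncountable
  cofinality and let $\mcal{B}$ be a set of cofinal branches that is
  stationary over $T$. Then for stationarily many $\alpha<\eta$ of
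  cofinality $\omega$, the set $\{b\restr\alpha:b\in\mcal{B}\}$ is
  stationary over $T_{<\alpha}$.
\end{announce}

So under $\MM$ an $\omega_1$-regressive tree is regressive at every
limit level. If its height has uncountable cofinality, then its cofinal
branches form a non-stationary set, and in particular there are at most
$|T|$ of them. The role of cofinality $\omega$ cannot be taken over by
the other cofinalities: K\"onig \cite{koenig-ind} adds, by
$\omega_2$-directed-closed forcing, $\lambda$-Kurepa-trees that are
regressive at all levels of uncountable cofinality.

Both applications of $\MM$ go through Theorem \ref{chain}, which
reflects a stationary set of structures of size $\lambda$ to a chain of
countable structures. Its proof applies $\MM$ to a Namba forcing
followed by the shooting of a club. This scheme is used in \cite{KY},
and goes back to Magidor's proof that $\MM$ refutes good scales (see
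\cite{CM}). The game in Lemma \ref{namba} is of the kind used in
\cite{RS} and \cite[Lemma 10]{KY}, and the second forcing is that of
Feng and Jech \cite{FJ}. The new point is to make the Namba generic
filter generic over $K\cap M$, where $M$ is a prescribed large structure
and $K$ is a countable structure with $M\in K$.

\smallskip
Our general reference is \cite{jech}. The axiom $\MM$ of \cite{FMS} says
that if a poset preserves stationary subsets of $\omega_1$, then any
$\aleph_1$ of its dense subsets are met by a filter. We use the theorem
of \cite{FMS} that under $\MM$ there are no $\aleph_2$ stationary
subsets of $\omega_1$ with pairwise non-stationary intersections. A set
$\mcal{X}\sub[H_\chi]^\lambda$ is {\em stationary} if for every
$F:[H_\chi]^{<\omega}\to H_\chi$ some $X\in\mcal{X}$ includes $\lambda$
and is closed under $F$.

A tree is a set of functions on ordinals that is closed under
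restriction. Its $\alpha$th level is $T_\alpha$, and cofinal branches
are identified with their unions. The following notions are from
\cite{KY}, to whose arXiv version our theorem numbers refer. A set
$\mcal{B}$ of cofinal branches through a tree $T$ of limit height is
{\em non-stationary over $T$} if one can choose a proper initial segment
$f(b)$ of each $b\in\mcal{B}$ so that, whenever $b\neq b'$, the nodes
$f(b)$ and $f(b')$ are not both initial segments of $b\cap b'$. Such an
$f$ is one-to-one, and it remains a witness if its values are
lengthened. A tree is {\em regressive at} a limit level $\alpha$ if
$T_\alpha$ is non-stationary over $T_{<\alpha}$, and it is {\em
$\omega_1$-regressive} if this holds at all levels of cofinality
$\omega$.

\section{Directed sets}

The positive half of Theorem \ref{dichotomy} rests on a standard fact
about cofinal types (see \cite{tod} for background).

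\begin{lemma}\label{top}
  If $D$ does not have calibre $(\omega_1,\omega)$, then every poset
  closed along $D$ is $\omega_2$-directed-closed.
\end{lemma}
\begin{proof}
  Let $\langle d_i:i<\omega_1\rangle$ have no infinite bounded
  subsequence, so that $F(d)=\{i:d_i\leq d\}$ is finite for all
  $d\in D$. Let $X=\{p_i:i<\omega_1\}$ be a directed set of conditions.
  By recursion on the size of $F\in[\omega_1]^{<\omega}$, choose
  $q_F\in X$ below all $p_i$ with $i\in F$ and below all $q_E$ with
  $E\subsetneq F$. The map $d\mapsto q_{F(d)}$ is order-reversing, and
  a lower bound of its range is a lower bound of $X$.
\end{proof}

For comparison we locate the dividing line for $\PFA$. Here the known
results suffice.

\begin{prop}\label{pfa}
  Assume $\PFA$ and let $\mcal{D}$ be a set of directed sets. All posets
  closed along the members of $\mcal{D}$ preserve $\PFA$ if and only if
  \begin{enumerate}
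  \item some $D\in\mcal{D}$ has an unbounded $\omega$-sequence, and
  \item some $D\in\mcal{D}$ has an $\omega_1$-sequence with no
    uncountable bounded subsequence.
  \end{enumerate}
\end{prop}
\begin{proof}
  A sequence as in (1) gives the monotone cofinal map
  $d\mapsto\min\{n:d_n\not\leq d\}$ into $\omega$, and one as in (2)
  gives the monotone cofinal map $d\mapsto\sup\{i:d_i\leq d\}$ into
  $\omega_1$. So if (1) and (2) hold, the posets in question are
  $\omega_2$-closed and preserve $\PFA$ by \cite{KYfrag}.

  If (1) fails, an order-reversing map from a member of $\mcal{D}$ into
  $2^{<\omega}$ has values of bounded length. So Cohen forcing is
  closed along all members of $\mcal{D}$, and it adds a Suslin tree
  \cite{shelah}. If (2) fails, the same reasoning applies to
  $2^{<\omega_1}$, which forces CH.
\end{proof}

Thus closure along $\omega\times\omega_1$ is exactly what $\PFA$
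requires. We will see that $\MM$ requires $[\omega_1]^{<\omega}$.

\section{Creating non-reflecting Luzin families}\label{creating}

For $\delta=\omega$ the next definition describes the almost disjoint
families of Luzin \cite{luzin}.

\begin{definition}
  Let $\delta$ be a limit ordinal of cofinality $\kappa$. A {\em Luzin
  family on $\delta$} is a sequence $\langle x_i:i<\kappa^+\rangle$ of
  subsets of $\delta$ such that
  \begin{enumerate}
  \item[(L1)] $x_j\cap x_i$ is bounded in $\delta$ whenever $j<i$,
  \item[(L2)] $|\{j<i:x_j\cap x_i\sub\eta\}|<\kappa$ for all
    $i<\kappa^+$ and $\eta<\delta$.
  \end{enumerate}
  A Luzin family $\langle a_\beta:\beta<\lambda^+\rangle$ on a regular
  uncountable $\lambda$ {\em reflects} if, for some $\delta<\lambda$ of
  cofinality $\omega$, there is a Luzin family on $\delta$ whose terms
  all have the form $a_\beta\cap\delta$.
\end{definition}

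By (L2), the terms $x_i$ with $i\geq\kappa$ are unbounded in $\delta$,
and so by (L1) they are distinct. Every subsequence of length $\kappa^+$
is again a Luzin family. We may therefore always assume that the terms
of a Luzin family are distinct and nonempty.

Fix a regular $\lambda\geq\omega_2$ and put
$\mu=(\lambda^{<\lambda})^+$. A condition in $\Lz$ is a triple
$p=(\delta_p,B_p,\langle a^p_\beta:\beta\in B_p\rangle)$ such that
\begin{enumerate}
\item[(C1)] $\delta_p<\lambda$, $B_p\in[\mu]^{<\lambda}$ and
  $a^p_\beta\sub\delta_p$ for all $\beta\in B_p$,
\item[(C2)] if $\delta\leq\delta_p$ has cofinality $\omega$, then no
  Luzin family on $\delta$ has all its terms in
  $\{a^p_\beta\cap\delta:\beta\in B_p\}$.
\end{enumerate}
We let $q\leq p$ if $\delta_p\leq\delta_q$, $B_p\sub B_q$ and
\begin{enumerate}
\item[(O1)] $a^q_\beta\cap\delta_p=a^p_\beta$ for $\beta\in B_p$,
\item[(O2)] for $\beta\in B_q$, the set $a^q_\beta\cap\delta_p$ is empty
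  or equals $a^p_\gamma$ for some $\gamma\in B_p$,
\item[(O3)] $a^q_\gamma\cap a^q_\beta\sub\delta_p$ for distinct
  $\gamma,\beta\in B_p$,
\item[(O4)] $a^q_\gamma\cap a^q_\beta\not\sub\delta_p$ if
  $\beta\in B_p$, $\gamma\in B_q\setm B_p$ and $\gamma<\beta$.
\end{enumerate}
This relation is transitive. Note that if $p$ is a condition and a
triple $q$ satisfies (O2) with respect to $p$, then $q$ satisfies (C2)
at all $\delta\leq\delta_p$.

\begin{lemma}\label{closure}
  $\Lz$ is closed along every directed set of size less than $\lambda$
  and calibre $(\omega_1,\omega)$. In particular, it is
  $\lambda$-closed.
\end{lemma}
\begin{proof}
  Let $D$ be such a set and let $d\mapsto p_d$ be order-reversing. Write
  $\delta_d$, $B_d$ and $a^d_\beta$ for the components of $p_d$. Define
  $p$ by
  $$\delta_p=\sup_{d\in D}\delta_d,\qquad B_p=\bigcup_{d\in D}B_d,\qquad
  a^p_\beta=\bigcup\{a^d_\beta:\beta\in B_d\}.$$
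  Then (C1) holds because $\lambda$ is regular. Since $D$ is directed,
  (O1)--(O4) hold between $p$ and each $p_d$. So (C2) can fail only at
  $\delta=\delta_p$, and only if $\delta_d<\delta_p$ for all $d$.

  Suppose that $\langle a^p_{\beta_i}:i<\omega_1\rangle$ is a Luzin
  family on $\delta_p$, with distinct $\beta_i$. Choose $d_i\in D$ with
  $\beta_i\in B_{d_i}$. By the calibre of $D$, there is a countably
  infinite $I\sub\omega_1$ such that $\{d_j:j\in I\}$ is bounded. Take a
  countable $k>\sup I$ and $e\in D$ above $d_k$ and all $d_j$ with
  $j\in I$. By (O3),
  $$a^p_{\beta_j}\cap a^p_{\beta_k}\sub\delta_e<\delta_p
  \quad\mbox{for all }j\in I.$$
  This contradicts (L2).
\end{proof}

Next we amalgamate. Suppose that $p$ and $q$ are conditions with
$\delta_p=\delta_q$ and with $a^p_\beta=a^q_\beta$ for all $\beta$ in
$R=B_p\cap B_q$. Choose $\delta_r\in[\delta_p,\lambda)$ and a one-to-one
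map
$$\rho:(B_p\setm R)\times(B_q\setm R)\to[\delta_p,\delta_r).$$
Let $B_r=B_p\cup B_q$. Form the sets $a^r_\beta$ from the sets given by
$p$ and $q$ by adding each point $\rho(\beta,\gamma)$ to the two sets
with indices $\beta$ and $\gamma$. Call the resulting triple $r$ an {\em
amalgam} of $p$ and $q$. This notion is symmetric in $p$ and $q$.

\begin{lemma}\label{amalgam}
  Suppose in addition that $R$ is an initial segment of $B_q$, and that
  each $a^q_\gamma$ is empty or equal to some $a^p_\beta$. Then $r$ is a
  condition and $r\leq p$.
\end{lemma}
\begin{proof}
  (C1), (O1) and (O2) are immediate. If two distinct indices are both in
  $B_p$ or both in $B_q$, their sets share no new point, so their
  intersection is included in $\delta_p$. This gives (O3). If
  $\beta\in B_p$, $\gamma\in B_q\setm R$ and $\gamma<\beta$, then
  $\beta\notin R$, and $\rho(\beta,\gamma)$ witnesses (O4).

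  It remains to check (C2) at $\delta>\delta_p$. A Luzin family on
  $\delta$ would have uncountably many terms with distinct indices all
  in $B_p$ or all in $B_q$. Their pairwise intersections are included in
  $\delta_p$, contrary to (L2).
\end{proof}

\begin{thm}\label{addluzin}
  $\Lz$ has the $\mu$-chain condition and adds a Luzin family on
  $\lambda$ that does not reflect.
\end{thm}
\begin{proof}
  Let $\langle p_\alpha:\alpha<\mu\rangle$ be conditions. If
  $\cf(\alpha)=\lambda$, then $B_{p_\alpha}\cap\alpha$ is bounded in
  $\alpha$. Also $|\nu|^{<\lambda}<\mu$ for all $\nu<\mu$. By Fodor's
  lemma, there is a stationary set of $\alpha$ on which the following
  are constant: the ordinal $\delta_{p_\alpha}$, the set
  $R=B_{p_\alpha}\cap\alpha$, the sequence
  $\langle a^{p_\alpha}_\beta:\beta\in R\rangle$, and the set
  $\{a^{p_\alpha}_\beta:\beta\in B_{p_\alpha}\}$. Take $\alpha<\alpha'$
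  in this set with $B_{p_\alpha}\sub\alpha'$. Lemma \ref{amalgam}
  applies to $p_\alpha$ and $p_{\alpha'}$ in both orders, so they are
  compatible.

  A condition $p$ can be extended by raising $\delta_p$ and changing
  nothing else. It can also be extended so as to contain a given index
  $\gamma\notin B_p$: amalgamate it with the condition of the same
  height whose only set is $a_\gamma=\emptyset$. So a generic filter $G$
  defines sets $a_\beta=\bigcup\{a^p_\beta:p\in G,\ \beta\in B_p\}$ for
  all $\beta<\mu$. By (O3), their pairwise intersections are bounded in
  $\lambda$. If $p\in G$, $\beta\in B_p$ and $\eta\leq\delta_p$, then
  (O4) gives
  $$\{\gamma<\beta:a_\gamma\cap a_\beta\sub\eta\}\sub B_p.$$
  In particular, each $\beta<\mu$ is a union of $\lambda$ sets of size
  less than $\lambda$. As $\lambda$ and $\mu$ remain regular, we have
  $\mu=\lambda^+$ in $V[G]$, and $\langle a_\beta:\beta<\mu\rangle$ is a
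  Luzin family on $\lambda$.

  Let $\delta<\lambda$ have cofinality $\omega$, and take $p\in G$ with
  $\delta\leq\delta_p$. By (O2), every nonempty $a_\beta\cap\delta$ is
  of the form $a^p_\gamma\cap\delta$. No new $\omega_1$-sequences are
  added, so (C2) still holds for $p$ in $V[G]$. Hence the family does
  not reflect.
\end{proof}

By (O2), the initial segments of the characteristic functions of the
$a_\beta$ form a tree with levels of size less than $\lambda$. So $\Lz$
also adds a $\lambda$-Kurepa-tree.

\section{Chains of substructures}

Throughout this section $\lambda\geq\omega_2$ is regular. We use the
following Namba forcing $\Nm$ on $\lambda$. Conditions are the nonempty
trees $t\sub\lambda^{<\omega}$ in which every node has an extension with
$\lambda$ immediate successors, ordered by inclusion. A generic filter
$G$ determines a cofinal sequence $\pi:\omega\to\lambda$, the common
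branch of its members. If $t\in G$ and $s\sub\pi$ is finite, then the
tree of all nodes of $t$ comparable with $s$ belongs to $G$.

Let $\theta>2^\lambda$ be regular and let
$\mathfrak{H}=(H_\theta,\in,<^*)$, where $<^*$ is a well-order. This
always denotes the structure of the ground model, and $\Sk$ denotes
Skolem hulls in it. The intersection of two elementary substructures of
$\mathfrak{H}$ is elementary.

\begin{lemma}\label{namba}
  Let $M\prec\mathfrak{H}$ with $\lambda+1\sub M\in H_\theta$. Let
  $t\in\Nm\cap M$ and $z\in H_\theta$, and let $S\sub\omega_1$ be
  stationary. Then some $t^*\leq t$ forces that there is a countable
  $K\prec\mathfrak{H}$ such that
  \begin{enumerate}
  \item $M,z\in K$, $\rng(\pi)\sub K$ and $K\cap\omega_1\in S$,
  \item $G\cap E\cap K\cap M\neq\emptyset$ for every dense $E\sub\Nm$
    in $K\cap M$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $u\in\Nm$, let $s(u)$ be the $<^*$-least node of $u$ with
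  $\lambda$ immediate successors. For $\xi\in S$ we define a game
  $\mbb{G}(\xi)$:
  \begin{center}
    \begin{tabular}{c|ccccccc}
      I & $\nu_0$ & & $\nu_1$ & & $\nu_2$ & & $\ldots$\\\hline
      II & & $t_1$ & & $t_2$ & & $t_3$ & $\ldots$
    \end{tabular}
  \end{center}
  Put $t_0=t$ and $K_n=\Sk(\xi\cup\{\lambda,M,z,t_0,\ldots,t_n\})$. A
  bookkeeping rule, fixed in advance, selects from $t_0,\ldots,t_n$ a
  dense set $E_n\in K_n\cap M$. It is chosen so that in an infinite
  play, every dense subset of $\Nm$ in $\bigcup_nK_n\cap M$ is selected.
  Player I plays ordinals $\nu_n<\lambda$, and II has to ensure that
  \begin{itemize}
  \item $t_{n+1}\leq t_n$ and $t_{n+1}\in E_n\cap M$,
  \item for some $\beta_n>\nu_n$, all nodes of $t_{n+1}$ are comparable
    with $s(t_n)\conc\beta_n$,
  \item $K_{n+1}\cap\omega_1=\xi$.
  \end{itemize}
  Player II wins the infinite plays. The game is closed for II, hence
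  determined.

  \begin{claim}
    II has a winning strategy in $\mbb{G}(\xi)$ for some $\xi\in S$.
  \end{claim}
  \begin{proof}
    Otherwise I has a winning strategy $\sigma_\xi$ for each $\xi\in S$.
    We regard it as a function from all finite sequences of conditions
    into $\lambda$. Choose a countable $L\prec\mathfrak{H}$ containing
    $\lambda$, $M$, $z$, $t$ and $\langle\sigma_\xi:\xi\in S\rangle$,
    with $\xi=L\cap\omega_1\in S$. We defeat $\sigma_\xi$ by playing in
    $L\cap M$.

    Suppose $t_0,\ldots,t_n\in L\cap M$ have been played. Since
    $\lambda\geq\omega_2$ is regular, the ordinal
    $$\nu=\sup_{\zeta\in S}\sigma_\zeta(t_0,\ldots,t_n)$$
    is below $\lambda$, and it lies in $L$. Choose $\beta_n\in L$ above
    $\nu$ with $s(t_n)\conc\beta_n\in t_n$. Then $\beta_n\in M$ because
    $\lambda\sub M$, and $E_n\in L\cap M$ because $K_n\sub L$. By the
    elementarity of $L\cap M$, there is $t_{n+1}\in E_n\cap L\cap M$
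    below the restriction of $t_n$ to $s(t_n)\conc\beta_n$. Finally
    $\xi\sub K_{n+1}\sub L$, so the move is legal.
  \end{proof}

  Fix such a $\xi$ and a winning strategy. At any position, by letting I
  play larger and larger ordinals, we obtain $\lambda$ answers of the
  strategy with pairwise distinct values of $\beta_n$. So there are
  conditions $u_\rho$ for $\rho\in\lambda^{<\omega}$, with
  $u_\emptyset=t$, such that
  \begin{itemize}
  \item for each $\rho$, the conditions $u_{\rho\restr n}$
    $(1\leq n\leq|\rho|)$ are the moves of II in a partial play by the
    strategy, and these plays extend one another as $\rho$ grows,
  \item the nodes $s(u_{\rho\conc\iota})$, for $\iota<\lambda$, extend
    pairwise distinct immediate successors of $s(u_\rho)$.
  \end{itemize}
  Let $t^*$ be the downward closure of
  $\{s(u_\rho):\rho\in\lambda^{<\omega}\}$. This is a condition below
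  $t$, and its restriction to $s(u_\rho)$ is below $u_\rho$.

  Let $G$ be generic with $t^*\in G$. As $\pi$ is a branch through
  $t^*$, there is $g:\omega\to\lambda$ with $s(u_{g\restr n})\sub\pi$
  for all $n$. Hence $t_n=u_{g\restr n}$ belongs to $G$ for all $n$.
  These conditions form an infinite legal play, and $K=\bigcup_nK_n$ is
  as required.
\end{proof}

We can now prove the reflection principle behind both applications.

\begin{thm}\label{chain}
  Assume $\MM$. Let $\chi>\lambda$ be regular, let
  $\mathfrak{A}=(H_\chi,\in,<,\lambda,w)$ with $<$ a well-order and
  $w\in H_\chi$, and let $\mcal{X}\sub[H_\chi]^\lambda$ be stationary.
  Then there are $N_i$, $K_i$ and $X_i$ for $i<\omega_1$ such that
  \begin{enumerate}
  \item $\langle N_i:i<\omega_1\rangle$ is a continuous increasing chain
    of countable elementary substructures of $\mathfrak{A}$,
  \item $K_i\prec\mathfrak{A}$ is countable, $X_i\in\mcal{X}\cap K_i$
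    and $N_i=K_i\cap X_i$,
  \item $K_i\sub N_{i+1}$,
  \item $\sup(N_i\cap\lambda)=\sup(N_0\cap\lambda)$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Write $H$ for $H_\chi^V$. In the Namba extension $V[G]$, let
  $\mcal{S}$ be the set of all $N\prec\mathfrak{A}$ such that
  $\rng(\pi)\sub N$ and $N=K\cap X$ for some countable
  $K\prec\mathfrak{A}$ and some $X\in\mcal{X}\cap K$.

  \begin{claim}\label{statclaim}
    If $S\sub\omega_1$ is stationary in $V$ and $F:[H]^{<\omega}\to H$
    is in $V[G]$, then some $N\in\mcal{S}$ with $N\cap\omega_1\in S$ is
    closed under $F$.
  \end{claim}
  \begin{proof}
    Let $t\in\Nm$, let $\dot{F}$ be a name for such a function, and take
    $\theta$ large. Since $\mcal{X}$ is stationary, there is
    $X\in\mcal{X}$ with $\lambda\sub X$ such that
    $M=\Sk(X\cup\{t,\dot{F},\mathfrak{A}\})$ satisfies $M\cap H=X$.
    Apply Lemma \ref{namba} with $z=(\dot{F},\mathfrak{A})$, and let
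    $K'$ be the structure that it provides below $t^*$. Put $K=K'\cap H$
    and $N=K'\cap M\cap H$. Then $X\in K$ and $N=K\cap X$. Both $K$ and
    $N$ are elementary in $\mathfrak{A}$, and
    $N\cap\lambda=K'\cap\lambda$. So $N\in\mcal{S}$ and
    $N\cap\omega_1\in S$.

    If $a\sub N$ is finite, the dense set of conditions deciding
    $\dot{F}(a)$ lies in $K'\cap M$. Some member of $G\cap K'\cap M$
    therefore decides $\dot{F}(a)$, and so $F(a)\in N$.
  \end{proof}

  In particular $\omega_1$ is preserved, and $\mcal{S}$ is stationary in
  $[H]^{\aleph_0}$. In $V[G]$, let $\mcal{Q}$ consist of the continuous
  increasing sequences in $\mcal{S}$ of countable successor length,
  ordered by end-extension. By density, every element of $H$ appears in
  the generic chain.

  Let $S\in V$ be stationary and let $q\in\mcal{Q}$. By Claim
  \ref{statclaim}, in $V[G]$ there is a countable elementary
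  substructure $L$ of a large $H_\Theta$, containing $q$, $\mcal{Q}$ and
  any given $\mcal{Q}$-name, with $L\cap H\in\mcal{S}$ and
  $L\cap\omega_1\in S$. An $L$-generic descending sequence below $q$ has
  a lower bound: take its union and put $L\cap H$ on top. This bound
  decides all names in $L$ for $\omega$-sequences of ordinals, and it
  forces $L\cap\omega_1$ into every club named in $L$. It follows that
  $\mcal{Q}$ adds no new $\omega$-sequences, that the generic chain has
  length $\omega_1$, and that $\Nm*\dot{\mcal{Q}}$ preserves the
  stationary subsets of $\omega_1$ of the ground model.

  In the final extension, choose witnesses $K_i,X_i$ for the members
  $N_i$ of the generic chain. After restricting to a club of indices we
  have (1)--(3). We also have (4), since $N_0\cap\lambda$ is cofinal in
  $\lambda$. Fix names for surjections $e_i:\omega\to N_i$ and
  $k_i:\omega\to K_i$ with $k_i(0)=X_i$. Then (1)--(4) follow from the
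  statements below. Here $i<\omega_1$, $n<\omega$ and
  $\vec{n}\in\omega^{<\omega}$ are arbitrary, and $\tau$ is any Skolem
  term of $\mathfrak{A}$.
  \begin{itemize}
  \item $\exists m\;e_i(m)=\tau(e_i(\vec{n}))$ and
    $\exists m\;k_i(m)=\tau(k_i(\vec{n}))$.
  \item $k_i(0)\in\mcal{X}$, $e_i(n)\in k_i(0)$ and
    $\exists m\;k_i(m)=e_i(n)$.
  \item $\exists m\;(k_i(n)\in k_i(0)\rightarrow e_i(m)=k_i(n))$.
  \item $\exists m\;e_j(m)=k_i(n)$, for each $j>i$.
  \item $\exists j<i\;\exists m\;e_j(m)=e_i(n)$, if $i$ is a limit.
  \item $\exists m\;(e_i(n)\in\lambda\rightarrow
    e_i(n)<e_0(m)<\lambda)$.
  \end{itemize}
  There are $\aleph_1$ such statements. For each, the conditions that
  decide a witness and the finitely many values involved form a dense
  set. A filter meeting these dense sets interprets the names as
  functions in $V$ that satisfy all the statements.
\end{proof}

In the applications we put $N=\bigcup_{i<\omega_1}N_i$ and
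$\delta=\sup(N\cap\lambda)$. Then $N\prec\mathfrak{A}$, the ordinal
$\delta<\lambda$ has cofinality $\omega$, and $N_0\cap\lambda$ is
cofinal in $\delta$.

\section{Reflecting Luzin families with $\MM$}

\begin{thm}\label{luzinrefl}
  Under $\MM$, every Luzin family on a regular cardinal
  $\lambda\geq\omega_2$ reflects.
\end{thm}
\begin{proof}
  Let $w=\langle a_\beta:\beta<\lambda^+\rangle$ be the family and let
  $\chi=\lambda^{++}$. Let $\mcal{X}$ be the set of
  $X\in[H_\chi]^\lambda$ such that $X\cap\lambda^+$ is an ordinal of
  cofinality $\lambda$. Taking unions of chains of length $\lambda$
  shows that $\mcal{X}$ is stationary. Apply Theorem \ref{chain} and put
  $\alpha_i=X_i\cap\lambda^+$. Then $\alpha_i\in K_i\sub N_{i+1}$ and
  \begin{equation}\label{endext}
    N_i\cap\lambda^+=K_i\cap\alpha_i.
  \end{equation}
  In particular, the $\alpha_i$ are strictly increasing.

  \begin{claim}\label{finite}
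    If $A\in N$ is a subset of $\lambda^+$ of size less than $\lambda$,
    then $\alpha_j\in A$ for only finitely many $j$.
  \end{claim}
  \begin{proof}
    Otherwise there is a limit $k<\omega_1$ such that $\alpha_j\in A$
    for cofinally many $j<k$. Let $g\in K_k$ map $\lambda$ increasingly
    and cofinally into $\alpha_k$. The set $A\cap\alpha_k$ is bounded in
    $\alpha_k$, so by elementarity there is $\eta\in N\cap\lambda$ with
    $A\cap\alpha_k\sub g(\eta)$. Increasing $\eta$, we may take it in
    $N_0$. Now $g(\eta)\in K_k\cap\alpha_k\sub N_k$ by (\ref{endext}).
    By continuity, $g(\eta)\in N_j$ for all large $j<k$, and then
    $g(\eta)<\alpha_j<\alpha_k$. So $\alpha_j\notin A$ for all large
    $j<k$, a contradiction.
  \end{proof}

  Let $x_i=a_{\alpha_i}\cap\delta$. For $j<i$, the set
  $a_{\alpha_j}\cap a_{\alpha_i}$ is bounded by an element of
  $N\cap\lambda$. So it equals $x_j\cap x_i$ and is bounded in $\delta$.
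  For $i<\omega_1$ and $\eta\in N\cap\lambda$, the set
  $$A=\{\gamma<\alpha_i:a_\gamma\cap a_{\alpha_i}\sub\eta\}$$
  belongs to $N$ and has size less than $\lambda$. By Claim
  \ref{finite}, there are only finitely many $j<i$ with
  $x_j\cap x_i\sub\eta$. Thus $\langle x_i:i<\omega_1\rangle$ is a Luzin
  family on $\delta$.
\end{proof}

Together with Lemma \ref{closure} and Theorem \ref{addluzin}, this
proves

\begin{thm}\label{sensitive}
  For every regular $\lambda\geq\omega_2$, the poset $\Lz$ forces the
  failure of $\MM$ and is closed along every directed set of size less
  than $\lambda$ and calibre $(\omega_1,\omega)$. If
  $\lambda^{<\lambda}=\lambda$, it preserves all cofinalities.\qed
\end{thm}

Under $\MM$ we have $2^{\aleph_1}=\aleph_2$ and SCH \cite{FMS}. So the
equation $\lambda^{<\lambda}=\lambda$ then holds for $\lambda=\omega_2$
and for all successors of singular strong limit cardinals.

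\begin{thm}\label{dichotomy}
  Assume $\MM$ and let $\mcal{D}$ be a set of directed sets. The
  following are equivalent:
  \begin{enumerate}
  \item Every poset closed along all members of $\mcal{D}$ preserves
    $\MM$.
  \item Some member of $\mcal{D}$ does not have calibre
    $(\omega_1,\omega)$.
  \item Every poset closed along all members of $\mcal{D}$ is
    $\omega_2$-directed-closed.
  \end{enumerate}
\end{thm}
\begin{proof}
  Lemma \ref{top} gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(1)$ is
  the preservation theorem of \cite{larson}. If (2) fails, take a
  regular $\lambda\geq\omega_2$ above the sizes of all members of
  $\mcal{D}$. Then $\Lz$ is a counterexample to (1).
\end{proof}

\section{Reflecting stationary sets of branches}

We first express the stationarity of a set of branches in terms of
substructures. For characterizations of this type see
\cite{koenig-loc} and \cite[Lemma 4]{KY}.

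\begin{lemma}\label{models}
  Let $T$ be a tree of limit height $\eta$, let $\lambda=\cf(\eta)$, and
  let $h:\lambda\to\eta$ be increasing and cofinal. If $\mcal{B}$ is
  stationary over $T$ and $\chi$ is a large regular cardinal, then
  $$\mcal{X}=\{X\in[H_\chi]^\lambda:\exists b\in\mcal{B}\setm X\;\,
  \forall\nu<\lambda\;\,b\restr h(\nu)\in X\}$$
  is stationary.
\end{lemma}
\begin{proof}
  Suppose that $F$ witnesses the non-stationarity of $\mcal{X}$. Call
  $Y\sub H_\chi$ {\em closed} if it includes $\lambda$ and is closed
  under $F$ and under the map $(b,\nu)\mapsto b\restr h(\nu)$ on
  $\mcal{B}\times\lambda$. If $Y$ is closed and $b\in\mcal{B}\setm Y$,
  then $b\restr h(\nu)\notin Y$ for some $\nu$. Indeed, otherwise the
  closure of $\lambda$ and these nodes under $F$ would be a subset of
  $Y$ that belongs to $\mcal{X}$.

  We show by induction on $|Y|$ that $\mcal{B}\cap Y$ is non-stationary
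  for every closed $Y$. The case $Y=H_\chi$ is then a contradiction.

  If $|Y|=\lambda$, enumerate $\mcal{B}\cap Y$ in type at most
  $\lambda$. Let $f(b)$ be an initial segment of $b$ that is not an
  initial segment of any earlier branch.

  If $|Y|>\lambda$, write $Y$ as the union of a continuous increasing
  chain of smaller closed sets $Y_\xi$, and let $f_\xi$ be a witness for
  $\mcal{B}\cap Y_\xi$. For $b\in\mcal{B}\cap Y_0$ put $f(b)=f_0(b)$.
  For $b\in\mcal{B}\cap(Y_{\xi+1}\setm Y_\xi)$, let $f(b)$ be an initial
  segment of $b$ that extends both $f_{\xi+1}(b)$ and some node
  $b\restr h(\nu)\notin Y_\xi$. As $Y_\xi$ is closed, $f(b)$ is not an
  initial segment of any branch in $\mcal{B}\cap Y_\xi$. Two branches
  that first appear at the same stage $\zeta$ are separated by
  $f_\zeta$. So $f$ is a witness for $\mcal{B}\cap Y$.
\end{proof}

\begin{thm}\label{branches}
  Assume $\MM$. Let $T$ be a tree whose height $\eta$ has uncountable
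  cofinality and let $\mcal{B}$ be a set of cofinal branches that is
  stationary over $T$. Then for stationarily many $\alpha<\eta$ of
  cofinality $\omega$, the set $\{b\restr\alpha:b\in\mcal{B}\}$ is
  stationary over $T_{<\alpha}$.
\end{thm}
\begin{proof}
  Suppose not, and let $\lambda=\cf(\eta)$. Then there is a continuous
  increasing cofinal $h:\lambda\to\eta$ such that, for each
  $\nu<\lambda$ of cofinality $\omega$, some function $f_\nu$ witnesses
  that $\{b\restr h(\nu):b\in\mcal{B}\}$ is non-stationary. Let
  $\mcal{X}$ be the stationary set of Lemma \ref{models}.

  \smallskip\noindent{\em Case 1: $\lambda\geq\omega_2$.} Apply Theorem
  \ref{chain} to $\mcal{X}$ with $w=(T,\mcal{B},h)$. By elementarity,
  there is $b_i\in K_i$ witnessing that $X_i\in\mcal{X}$. Then
  \begin{equation}\label{nodes}
    b_i\restr h(\nu)\in K_i\cap X_i=N_i
    \quad\mbox{for all }\nu\in N_0\cap\lambda.
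  \end{equation}
  If $j<i$, then $b_j\in N_i\sub X_i$ while $b_i\notin X_i$. So the
  $b_i$ are distinct. Any two of them split below $h(\delta)$, because
  they lie in $N$. Hence the nodes $y_i=b_i\restr h(\delta)$ are
  distinct.

  Since $h$ is continuous and $N_0\cap\lambda$ is cofinal in $\delta$,
  (\ref{nodes}) gives $u_i\in N_i$ with $f_\delta(y_i)\sub u_i\sub y_i$.
  For limit $i$, the node $u_i$ lies in an earlier $N_j$. By Fodor's
  lemma, uncountably many $u_i$ lie in a single countable $N_j$, so
  $u_i=u_{i'}$ for some $i\neq i'$. Now $f_\delta(y_i)$ and
  $f_\delta(y_{i'})$ are both initial segments of $y_i\cap y_{i'}$. This
  contradicts the choice of $f_\delta$.

  \smallskip\noindent{\em Case 2: $\lambda=\omega_1$.} By Fodor's lemma,
  for each $b\in\mcal{B}$ there are a node $u_b=b\restr h(\nu_b)$ and a
  stationary set $S_b$ of limit ordinals above $\nu_b$ such that
  $$f_\nu(b\restr h(\nu))\sub u_b\quad\mbox{for all }\nu\in S_b.$$
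  Suppose $b\neq b'$ and $u_b=u_{b'}$. By the choice of $f_\nu$, we have
  $b\restr h(\nu)=b'\restr h(\nu)$ for all $\nu\in S_b\cap S_{b'}$, so
  this intersection is countable. By the saturation of the
  non-stationary ideal, each fibre of the map $b\mapsto u_b$ has size at
  most $\aleph_1$.

  Take $X\in\mcal{X}$ that is elementary in $H_\chi$, includes
  $\omega_1$ and contains this map. Let $b$ witness that
  $X\in\mcal{X}$. Then $u_b\in X$, so the fibre over $u_b$ is an element
  of $X$ and hence a subset of $X$. This contradicts $b\notin X$.
\end{proof}

\begin{corollary}\label{regressive}
  Assume $\MM$ and let $T$ be an $\omega_1$-regressive tree. Then $T$ is
  regressive at every limit level. If the height of $T$ has uncountable
  cofinality, then the set of all cofinal branches is non-stationary
  over $T$, and so has size at most $|T|$.
\end{corollary}
\begin{proof}
  Subsets of non-stationary sets are non-stationary. Apply Theorem
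  \ref{branches} to $T$ and its cofinal branches, and to the pairs
  $T_{<\alpha},T_\alpha$ with $\cf(\alpha)>\omega$.
\end{proof}

Theorem 13 of \cite{KY} is the cardinality bound in the special case
where the height of $T$ is a regular cardinal equal to $|T|$.

By \cite[Lemma 4]{KY}, a level of countable cofinality can be stationary
because of a ladder system or because of a {\em Cantor-subtree}, that
is, a countable set of nodes lying cofinally below uncountably many
nodes of that level. Case 1 above produces the first configuration. We
have not been able to decide whether the second must occur.

\begin{question}
  Does $\MM$ imply that every $\omega_2$-Kurepa-tree has a
  Cantor-subtree? Does it imply the Chang conjecture
  $(\omega_3,\omega_2)\twoheadrightarrow(\omega_1,\omega)$?
\end{question}

\section{Supercompact cardinals}

In \cite{KY}, compact cardinals and $\MM$ are shown to be sensitive to
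the same $\lambda$-closed forcings. This parallel does not extend to
$\Lz$. The following is Laver's argument \cite{laver}, with attention to
the directed set that it actually uses.

\begin{prop}\label{laver}
  If $\kappa$ is supercompact, then in some forcing extension it is
  supercompact and remains so after forcing with any $\kappa$-closed
  poset that is closed along all $\sigma$-directed sets of size less
  than $\kappa$. These posets include $\Lz$ for all regular
  $\lambda\geq\kappa$.
\end{prop}
\begin{proof}
  Let $\ell:\kappa\to V_\kappa$ be a Laver function. Let $\mbb{P}$ be
  the following Easton support iteration of length $\kappa$. If $\alpha$
  is inaccessible, $\ell''\alpha\sub V_\alpha$, and
  $\ell(\alpha)=(\dot{\mcal{Q}},\theta)$ where $\dot{\mcal{Q}}$ names an
  $\alpha$-closed poset, then stage $\alpha$ forces with
  $\dot{\mcal{Q}}$. All other stages are trivial.

  Let $\dot{\mcal{Q}}$ be a $\mbb{P}$-name for a poset as in the
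  statement, possibly trivial, and let $G*g$ be generic for
  $\mbb{P}*\dot{\mcal{Q}}$. Given $\gamma\geq\kappa$, take $\theta$ much
  larger than $\gamma$ and $|\mbb{P}*\dot{\mcal{Q}}|$. Let $j:V\to M$
  witness $\theta$-supercompactness, with
  $j(\ell)(\kappa)=(\dot{\mcal{Q}},\theta)$. Then
  $j(\mbb{P})=\mbb{P}*\dot{\mcal{Q}}*\dot{\mbb{R}}$, where $\mbb{R}$ is
  $\theta^+$-closed in $V[G][g]$. After forcing with $\mbb{R}$ we can
  lift $j$ to $V[G]$.

  Since $\mcal{Q}$ is $\sigma$-closed, a density argument shows that
  every countable subset of $g$ has a lower bound in $g$. So in the
  target model, $j''g$ is a $\sigma$-directed set of conditions of size
  less than $j(\kappa)$, and it has a lower bound in $j(\mcal{Q})$.
  Forcing below this bound, we lift $j$ to $V[G][g]$. The two additional
  forcings are $\theta^+$-closed, so the derived normal fine ultrafilter
  on $\mcal{P}_\kappa\gamma$ belongs to $V[G][g]$.

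  The last sentence of the proposition follows from Lemma \ref{closure}.
\end{proof}

\end{document}
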